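\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\def\OO{{\mathcal O}}
\def\E{\mathcal{E}}
\def\H{\mathcal{H}}
\def\QQ{\mathbb{Q}}
\def\PP{\mathbb{P}}
\def\Pic{\mathrm{Pic}^0}
\def\Aut{\mathrm{Aut}^0}
\def\Alb{\mathrm{Alb}\,}
\def\td{\mathrm{td}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremalpha}{Theorem}
\newtheorem{corollaryalpha}[theoremalpha]{Corollary}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Hodge structures of derived equivalent Calabi--Yau fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth complex projective variety, of any dimension, whose canonical or anticanonical bundle is semiample. We prove that if all fibres of the associated fibration have dimension at most three, then every variety derived equivalent to $X$ has the same rational Hodge structures as $X$, hence the same Hodge numbers. When $\Aut X$ is affine we also obtain the conjectures of Popa and Lombardi--Popa for $X$, together with their analogues for all the bundles $\Omega^p_X$. The method extends to certain fibrations in irreducible fourfolds and to mildly singular fibrations of any relative dimension.
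\end{abstract}

\maketitle
\setlength{\parskip}{.1 in}

\section{introduction}

A conjecture attributed to Kontsevich predicts that smooth complex projective varieties with equivalent derived categories have the same Hodge numbers. Its counterparts for irregular varieties, due to Popa (\cite{popa}) and Lombardi--Popa (\cite{lp}), predict the invariance of the loci
\[V^i_k(X,\omega_X)=\{\alpha\in\Pic X\>|\>h^i(X,\omega_X\otimes P_\alpha)\ge k\}.\]
Here we study these conjectures for fibrations in varieties with torsion canonical bundle, the main case being that of Calabi--Yau threefolds.

Kontsevich's conjecture is known in dimension three (Popa--Schnell \cite{ps}), in dimension four (Abuaf \cite{ab1} and the argument reported by Antieau in \cite{ant}), and for fivefolds with trivial canonical bundle (\cite{ab2}). In arbitrary dimension it holds for varieties of general type, by Kawamata's theorem \cite{ka} and motivic integration, and for holomorphic symplectic varieties (\cite{tae}, \cite{ab3}). The numbers $h^{0,1}$ and $h^{0,2}$ are always invariant (\cite{ps}, \cite{ab3}). Caucci and Pareschi (\cite{cp}) proved the invariance of all the $h^{0,j}$ and of the loci $V^i_k(X,\omega_X)$ for varieties of maximal Albanese dimension. With Lombardi (\cite{clp}) they obtained all the Hodge structures when $\omega_X$ is nef and is big over the Albanese variety.

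In these last two papers the general fibre of the Iitaka fibration is birational to an abelian variety. For Calabi--Yau threefold fibres there is no description of the derived equivalences, nor of the degenerations, and derived equivalent fibres need not be birational (\cite{bc}). We show that the Hodge structures of the total spaces can be compared without such descriptions.

Let $X$ be a variety such that $\omega_X^r$ is globally generated for some integer $r\ne0$. Put $A=\Alb X$ if the group $\Aut X$ is affine, and $A=0$ otherwise. We call \emph{canonical fibration} of $X$ the morphism with connected fibres
\[f:X\rightarrow S\]
in the Stein factorization of $X\rightarrow\PP(H^0(\omega_X^r))\times A$. If $A=0$ it is the Iitaka fibration of $\omega_X^r$. In general its fibres lie in the Iitaka fibres.

\begin{theoremalpha}\label{main}
Assume that $\omega_X$ or $\omega_X^{-1}$ is semiample, and that every fibre of the canonical fibration of $X$ has dimension at most three. If $\mathbf D(X)\cong\mathbf D(Y)$ then for all $k$ there is an isomorphism of rational Hodge structures
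\[H^k(X,\QQ)\cong H^k(Y,\QQ).\]
In particular $h^{p,q}(X)=h^{p,q}(Y)$ for all $p$ and $q$.
\end{theoremalpha}

Thus the conjecture holds for smooth good minimal models of Kodaira dimension $\dim X-3$ with equidimensional Iitaka fibration. Nothing is assumed about $Y$ or about the equivalence. The base may be singular, and the fibres may be reducible or non-reduced.

The isomorphisms of Theorem \ref{main} come from an isomorphism of complexes of Hodge modules on $S$, so they can be twisted. If $\Aut X$ is affine, an equivalence $\varphi:\mathbf D(X)\to\mathbf D(Y)$ induces the Rouquier isomorphism $\overline\varphi:\Pic X\to\Pic Y$ (see \S3).

\begin{corollaryalpha}\label{cor}
In the setting of Theorem \ref{main} assume that $\Aut X$ is affine. Then for all $p,q$ and all $\alpha\in\Pic X$
\[h^q(X,\Omega_X^p\otimes P_\alpha)=h^q(Y,\Omega_Y^p\otimes P_{\overline\varphi(\alpha)}).\]
In particular $\overline\varphi$ maps $V^i_k(X,\omega_X)$ isomorphically onto $V^i_k(Y,\omega_Y)$ for all $i$ and $k$.
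\end{corollaryalpha}

The proof compares the decomposition theorems for $X\to S$ and $Y\to S$ one support at a time. The closest earlier argument is Abuaf's treatment of fivefolds (\cite{ab2}). It combines Hochschild homology, a refinement of the invariance of the signature (\cite{ant}), and the Libgober--Wood identity. We localize these three ingredients on $S$. For the first two we let the Chern character of the kernel act on the perverse direct images, as Maulik, Shen and Yin do for abelian fibrations (\cite{msy}), and we apply the relative Hodge--Riemann relations. The third gives only one numerical equation for each dimension of support. The point is that, under a hypothesis on $X$ alone, this equation expresses zero as a sum of non-negative terms.

The same argument applies to some fibrations with larger fibres.

\begin{theoremalpha}\label{higher}
Assume that $\omega_X$ or $\omega_X^{-1}$ is semiample. Let $F$ be a general fibre of the canonical fibration $f:X\to S$, and let $d=\dim F$. The conclusion of Theorem \ref{main}, and that of Corollary \ref{cor} if $\Aut X$ is affine, hold in each of the following cases.

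\noindent\emph{(a)} All fibres of $f$ are irreducible of dimension four, and $b_1(F)=0$.

\noindent\emph{(b)} $S$ is smooth, the critical locus of $f$ meets every fibre in dimension at most one, and $b_k(F)=b_k(\PP^d)$ for $k\le d-2$.
\end{theoremalpha}

The last condition in (b) holds for complete intersections in projective space. Without it, the other two conditions still reduce the problem to the variations of Hodge structure of the smooth fibres (Proposition \ref{reduction}).

These results fall short of the full conjecture. They do not even cover all smooth good minimal models of Kodaira dimension $\dim X-3$, because the bound in Theorem \ref{main} concerns every fibre. Remark \ref{limits} explains where the method stops.

Throughout, a variety is smooth, connected and projective over $\mathbb C$, unless it is called normal or is a subvariety. We write $\mathbf D(X)$ for the bounded derived category of coherent sheaves. Equivalences are exact and $\mathbb C$-linear.

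\section{Preliminary material on the decomposition theorem, relative correspondences and the Libgober--Wood identity}

Our references for Hodge modules are \cite{s1} and \cite{s2}. Polarizable Hodge modules of a given weight on a projective scheme $S$ form a semisimple category whose objects have finite length. Hence its Grothendieck group is free, and an object $M$ is determined by its class $[M]$. There is a canonical decomposition $M=\bigoplus_Z M^Z$ by strict supports. On a dense open subset of the irreducible subvariety $Z$ the summand $M^Z$ is a variation of Hodge structure, whose rank we call the rank of $M^Z$. This rank vanishes only if $M^Z=0$.

\noindent\textbf{The decomposition theorem. }
Let $f:X\to S$ be a surjective morphism with connected fibres from an $n$-dimensional variety to a normal projective variety. Put
\[C_X=f_*\QQ_X^H[n]\in D^b\mathrm{MHM}(S),\qquad \H^i_X=\H^i(C_X).\]
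The Hodge module $\H^i_X$ is polarizable of weight $n+i$. Poincar\'e duality gives perfect pairings $\langle\ ,\ \rangle$ between $\H^i_X$ and $\H^{-i}_X$. Fix an ample class $\ell$ on $X$, and for $j\ge0$ let
\[M_j=\ker\bigl(\ell^{j+1}:\H_X^{-j}\to\H_X^{j+2}(j+1)\bigr)\]
be the $j$-th \emph{primitive part} of $f$. We will use the following theorem of Saito (\cite{s1} Th. 5.3.1, \cite{s2} \S4.5; see also \cite{dcm}).

\begin{theorem}\label{saito}
\emph{(a)} There is an isomorphism $C_X\cong\bigoplus_i\H^i_X[-i]$, and the powers of $\ell$ induce isomorphisms
\[\H^i_X\cong\bigoplus_{j\ge|i|,\ j\equiv i\ (2)}M_j\bigl(-\tfrac{i+j}2\bigr).\]
\emph{(b)} For $i=0$ this decomposition is orthogonal. There is a sign $\epsilon$, depending only on $n$, such that $(-1)^k\epsilon\langle\ ,\ \rangle$ is a polarization of the summand $M_{2k}(-k)$ for all $k$.
\end{theorem}

\begin{remark}\label{bounds}
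For an irreducible closed subset $Z\subseteq S$ we write
\[m(Z)=n-\dim Z.\]
(1) Let $z$ be a general point of $Z$. By proper base change, the fibre at $z$ of the variation underlying $(\H_X^i)^Z$ is a summand of $H^{m(Z)+i}(X_z,\QQ)$. Therefore
\[M_j^Z\ne0\quad\Longrightarrow\quad j\le 2\dim X_z-m(Z).\]
(2) If $Z\ne S$ then $\dim f^{-1}(Z)\le n-1$, so that $\dim X_z\le m(Z)-1$. Hence $M_j^Z=0$ for $j>m(Z)-2$.

\noindent(3) Let $d=m(S)$. The variation underlying $M_j^S$ is the primitive cohomology in degree $d-j$ of the smooth fibres. Hence $M_j^S=0$ for $j>d$, and $M_d^S$ is the intersection complex $\mathrm{IC}_S$.
\end{remark}

We also need Sylvester's law of inertia for Hodge modules.

\begin{lemma}\label{sylvester}
Let $M$ be a pure Hodge module with a pairing $\beta$. Suppose that $M=M^+\oplus M^-=N^+\oplus N^-$, where $\beta$ polarizes $M^+$ and $N^+$, and $-\beta$ polarizes $M^-$ and $N^-$. Then $M^+\cong N^+$ and $M^-\cong N^-$.
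\end{lemma}
\proof A polarization restricts to a polarization on any subobject. So $M^+\cap N^-$ is polarized by both $\beta$ and $-\beta$, and is therefore zero. Thus $M^+$ embeds in $M/N^-\cong N^+$. By symmetry $N^+$ embeds in $M^+$, and the two are isomorphic because they have finite length. The same argument applies to $M^-$ and $N^-$.\endproof

\noindent\textbf{Relative correspondences. }
Let $g:Y\to S$ be a second morphism as above, with $\dim Y=n$. Let $V\subseteq X\times_SY$ be a subvariety of dimension $n-i$. Pullback from $X$ to a resolution of $V$, followed by the Gysin morphism to $Y$, is a morphism $C_X\to C_Y(i)[2i]$ in $D^b\mathrm{MHM}(S)$. On the underlying constructible complexes this construction factors through rational equivalence, takes composition of correspondences to composition of morphisms, and takes transposition to Verdier duality (\cite{ch} \S2, \cite{cg} \S8.6). The functor from Hodge modules to perverse sheaves is exact and faithful, so we get:

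\begin{proposition}\label{corr}
A class $w\in CH_{n-i}(X\times_SY)_\QQ$ induces morphisms of Hodge modules
\[w:\H_X^k\to\H_Y^{k+2i}(i),\qquad k\in\mathbb Z.\]
They are compatible with composition, and the diagonal acts as the identity. The transposed class $w^t$ acts as the adjoint of $w$ with respect to $\langle\ ,\ \rangle$.
\end{proposition}

\noindent\textbf{The Libgober--Wood identity. }
Let $V$ be smooth projective of pure dimension $m$, possibly disconnected. Libgober and Wood (\cite{lw}) proved that
\[\sum_{p,q}(-1)^{p+q}\Bigl(p-\frac m2\Bigr)^2h^{p,q}(V)=\frac m{12}\,c_m(V)+\frac16\,c_1c_{m-1}(V).\]
By Hodge symmetry this can be rewritten as
\begin{equation}\label{LW}
\sum_{p,q}(-1)^{p+q}\bigl((p+q-m)^2+(p-q)^2\bigr)h^{p,q}(V)=\frac m3\,c_m(V)+\frac23\,c_1c_{m-1}(V).
\end{equation}

\begin{lemma}\label{moment}
Let $V_1$ and $V_2$ be smooth projective of pure dimension $m$, with morphisms $u_1$ and $u_2$ to a projective scheme $T$. Assume that:

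\noindent\emph{(i)} $c_1(V_1)=u_1^*\theta$ and $c_1(V_2)=u_2^*\theta$ for some $\theta\in H^2(T,\QQ)$;

\noindent\emph{(ii)} $u_1^{-1}(t)$ and $u_2^{-1}(t)$ have the same topological Euler characteristic for all $t\in T$;

\noindent\emph{(iii)} $\sum_{p-q=k}h^{p,q}(V_1)=\sum_{p-q=k}h^{p,q}(V_2)$ for all $k$.

\noindent Then
\[\sum_i(-1)^i\,i^2\,b_{m+i}(V_1)=\sum_i(-1)^i\,i^2\,b_{m+i}(V_2).\]
\end{lemma}
\proof By MacPherson's theorem (\cite{mac}) the class ${u_a}_*(c(V_a)\cap[V_a])\in H_*(T,\QQ)$ depends only on the constructible function $t\mapsto\chi(u_a^{-1}(t))$. By (ii) it is the same for $a=1$ and $a=2$. Pairing it with $1$ and with $\theta$, we see that $V_1$ and $V_2$ have the same numbers $c_m$ and $c_1c_{m-1}$. By (iii) the terms of (\ref{LW}) involving $(p-q)^2$ have the same sum for $V_1$ and $V_2$. Hence so do the remaining terms.\endproof

\section{Proof of Theorem \ref{main}}

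In this section $\omega_X^r$ is globally generated, $f:X\to S$ is the canonical fibration, and $\varphi:\mathbf D(X)\to\mathbf D(Y)$ is an equivalence. We put $n=\dim X=\dim Y$ and $d=n-\dim S$.

\noindent\textbf{Preliminaries: the support of the kernel. }
By Orlov's theorem $\varphi$ is the Fourier--Mukai functor of an object $\E\in\mathbf D(X\times Y)$. Let $\Sigma$ be its support, and let $p$ and $q$ be the two projections. We use the following standard facts (\cite{hu} Ch. 5 and 6). The maps $\Sigma\to X$ and $\Sigma\to Y$ are surjective with connected fibres. The inverse of $\varphi$ has kernel $\E^\vee\otimes p^*\omega_X[n]$. Finally $\E\otimes p^*\omega_X\cong\E\otimes q^*\omega_Y$.

If $\Aut X$ is affine then so is $\Aut Y$, and the Rouquier isomorphism restricts to an isomorphism $\overline\varphi:\Pic X\to\Pic Y$ such that
\begin{equation}\label{rouquier}
\E\otimes p^*P_\alpha\cong\E\otimes q^*P_{\overline\varphi(\alpha)}\qquad\hbox{for all }\alpha\in\Pic X
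\end{equation}
(\cite{ps} Th. A and Lemma 3.1).

The next lemma is essentially known. Its proof follows Kawamata \cite{ka}, Toda \cite{toda} and Caucci--Lombardi--Pareschi \cite{clp}.

\begin{lemma}\label{base}
There is a surjective morphism with connected fibres $g:Y\to S$ such that $\Sigma\subseteq X\times_SY$ as sets. Moreover $\omega_X^r\cong f^*L$ and $\omega_Y^r\cong g^*L$ for the same line bundle $L$ on $S$. If $\Aut X$ is affine, the composition $Y\to S\to\Alb X$ pulls $P_\alpha$ back to $P_{\overline\varphi(\alpha)}$.
\end{lemma}
\proof Convolution with $\E$ gives isomorphisms
\[H^0(\omega_X^r)\cong\mathrm{Hom}(\E,\E\otimes p^*\omega_X^r)\cong\mathrm{Hom}(\E,\E\otimes q^*\omega_Y^r)\cong H^0(\omega_Y^r).\]
Let $\sigma$ and $\sigma'$ be corresponding sections, and let $(x,y)\in\Sigma$. The derived fibre of $\E$ at $(x,y)$ is non-zero, and the two sections act on it through $\sigma(x)$ and $\sigma'(y)$. Hence $\sigma(x)=0$ if and only if $\sigma'(y)=0$. It follows that $\omega_Y^r$ is globally generated, and that the morphisms from $X$ and $Y$ to $\PP=\PP(H^0(\omega_X^r))$ agree on $\Sigma$.

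Suppose that $\Aut X$ is affine. Let $a:X\to A$ be the Albanese map, and let $b:Y\to A$ be the Albanese map of $Y$ followed by the dual of $\overline\varphi$. Let $\widetilde\Sigma$ be a resolution of a component of $\Sigma$. Some cohomology sheaf of $\E$ pulls back to a sheaf of rank $\rho>0$ on $\widetilde\Sigma$. Taking its determinant in (\ref{rouquier}), we find that $p^*P_\alpha^{\rho}$ and $q^*P_{\overline\varphi(\alpha)}^{\rho}$ agree on $\widetilde\Sigma$ for all $\alpha$. As $\Pic X$ is divisible, the morphism $a\circ p-b\circ q:\widetilde\Sigma\to A$ induces the zero map on Picard varieties, so it is constant. Since $\Sigma$ is connected, after translating $b$ we have $a\circ p=b\circ q$ on $\Sigma$.

In all cases we obtain morphisms from $X$ and $Y$ to $\PP\times A$ which agree on $\Sigma$. Let $Y\to S_Y$ be the Stein factorization of the second one, and let $\Gamma$ be the image of $\Sigma$ in $S\times S_Y$. The surjection $\Gamma\to S$ is finite, because $S_Y$ is finite over $\PP\times A$. It has connected fibres, because $\Sigma\to X\to S$ does. So it is bijective, hence an isomorphism since $S$ is normal. Likewise $\Gamma\cong S_Y$. We identify $S_Y$ with $S$ through $\Gamma$, and we take for $L$ the pullback of $\OO_\PP(1)$.\endproof

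\noindent\textbf{Preliminaries: a criterion. }
From now on $M_j$ and $N_j$ denote the primitive parts of $f$ and of $g$ respectively.

\begin{definition}\label{def}
Let $Z\subseteq S$ be an irreducible closed subset.

\noindent(a) $Z$ is \emph{matched} if $M_j^Z\cong N_j^Z$ for all $j$.

\noindent(b) A subset $Z\ne S$ is \emph{narrow} if $M_j^Z=0$ for $j\ge3$, and if moreover $M_2^Z=0$ when $m(Z)\ge6$.

\noindent(c) $S$ is \emph{narrow} if $M_j^S=0$ for $3\le j<d$, and if moreover $M_2^S=0$ when $d\ge5$.
\end{definition}

Narrowness depends only on $X$. All the results of the introduction will be deduced from the following statement.

\begin{theorem}\label{criterion}
If every irreducible closed subset of $S$ is narrow or matched, then all of them are matched. Consequently $C_X\cong C_Y$ in $D^b\mathrm{MHM}(S)$.
\end{theorem}

\noindent\textbf{Proof of Theorem \ref{criterion}. } The hypothesis is not used in the first three steps.

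\noindent\textbf{Step 1.} \emph{There are classes $v_i\in CH_{n-i}(X\times_SY)_\QQ$ such that $v=\sum_iv_i$ and $v'=\sum_i(-1)^iv_i^t$ are mutually inverse relative correspondences.}

\proof By Lemma \ref{base} the complex $\E$ is acyclic outside $W=X\times_SY$. So it has a localized Chern character $\mathrm{ch}_W(\E)$ (\cite{fu} \S18.1). Define
\[v(\E)=\sqrt{\td(X\times Y)}\cdot\mathrm{ch}_W(\E)\cap[X\times Y]\ \in\ CH_*(W)_\QQ,\]
and let $v_i$ be its component of codimension $n+i$ in $X\times Y$. The localized Chern character is multiplicative and satisfies Riemann--Roch for proper morphisms (\cite{fu} Prop. 18.1 and Th. 18.3). Hence, exactly as for the usual Mukai vector, $v(\ )$ takes convolution of kernels supported on fibre products over $S$ to composition of relative correspondences. It takes the structure sheaf of the diagonal to the class of the diagonal. So the inverse of $v(\E)$ is the transpose of $v(\E^\vee\otimes p^*\omega_X[n])$.

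Let ${}^\vee$ act on classes of codimension $k$ by $(-1)^k$. We have $\mathrm{ch}_W(\E^\vee)=\mathrm{ch}_W(\E)^\vee$ and $\sqrt{\td}=e^{c_1/2}\sqrt{\td}^{\,\vee}$. Therefore
\[v(\E^\vee\otimes p^*\omega_X[n])=(-1)^n\,e^{(q^*c_1(Y)-p^*c_1(X))/2}\,v(\E)^\vee .\]
The line bundles $p^*\omega_X^r$ and $q^*\omega_Y^r$ agree on $W$, so the exponential acts as the identity on $CH_*(W)_\QQ$. What remains is $\sum_i(-1)^iv_i$.\endproof

\noindent\textbf{Step 2.} \emph{For every $Z$ we have}
\begin{align}
\sum_k(2k+1)\,[M^Z_{2k}(-k)]&=\sum_k(2k+1)\,[N^Z_{2k}(-k)],\label{even}\\
\sum_k(2k+2)\,[M^Z_{2k+1}(-k)]&=\sum_k(2k+2)\,[N^Z_{2k+1}(-k)].\label{odd}
\end{align}
\emph{Moreover $\chi(X_s)=\chi(Y_s)$ for all $s\in S$.}

\proof By Step 1 and Proposition \ref{corr}, $v$ induces isomorphisms of pure Hodge modules
\begin{equation}\label{periodic}
\bigoplus_k\H_X^{2k}(k)\cong\bigoplus_k\H_Y^{2k}(k),\qquad\bigoplus_k\H_X^{2k-1}(k)\cong\bigoplus_k\H_Y^{2k-1}(k).
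\end{equation}
Taking the summands with strict support $Z$ and applying Theorem \ref{saito}(a), we get (\ref{even}) and (\ref{odd}). Taking Euler characteristics of stalks in (\ref{periodic}), we get the last assertion.\endproof

\noindent\textbf{Step 3.} \emph{For every $Z$ we have}
\begin{equation}\label{sign}
\sum_k(-1)^k[M^Z_{2k}(-k)]=\sum_k(-1)^k[N^Z_{2k}(-k)].
\end{equation}

\proof On $G_X=\bigoplus_k\H_X^{2k}(k)$ let $\beta_X$ be the form which pairs $\H_X^{2k}(k)$ with $\H_X^{-2k}(-k)$ by $(-1)^k\epsilon\langle\ ,\ \rangle$. All the degrees involved are even, so $\beta_X$ has the same symmetry as its restriction to $\H_X^0$. Define $(G_Y,\beta_Y)$ in the same way. The class $v_i$ raises $k$ by $i$, so its adjoint with respect to these forms is $(-1)^iv_i^t$. By Step 1 the adjoint of $v$ is its inverse. In other words $v:G_X\to G_Y$ is an isometry.

For $k>0$ the orthogonal summand $\H_X^{2k}(k)\oplus\H_X^{-2k}(-k)$ of $G_X$ consists of two isotropic subobjects in duality. A polarization of the first identifies it with the second, through an isomorphism $\psi$. The graphs of $\psi$ and $-\psi$ are orthogonal and complementary. One is polarized by $\beta_X$, the other by $-\beta_X$, and both are isomorphic to $\H_X^{2k}(k)$. The remaining summand $\H^0_X$ is described by Theorem \ref{saito}(b). Altogether $G_X=G_X^+\oplus G_X^-$, where $\pm\beta_X$ polarizes $G_X^\pm$ and
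\[[G_X^+]-[G_X^-]=\sum_k(-1)^k[M_{2k}(-k)].\]
The same holds for $Y$, with the same sign $\epsilon$. Lemma \ref{sylvester} gives $G_X^\pm\cong G_Y^\pm$, and (\ref{sign}) follows by taking strict supports.\endproof

Let $x_j^Z$ and $y_j^Z$ be the ranks of $M_j^Z$ and $N_j^Z$. We put
\[\mu(Z)=\sum_j(-1)^{j+1}\,\frac{j(j+1)(j+2)}3\,\bigl(y_j^Z-x_j^Z\bigr).\]
Clearly $\mu(Z)=0$ if $Z$ is matched.

\noindent\textbf{Step 4.} \emph{If $Z$ is narrow then $\mu(Z)\ge0$, and equality implies that $Z$ is matched.}

\proof If $Z=S$ then $M_d^S\cong N_d^S$ by Remark \ref{bounds}(3). In this case we cancel the terms of index $d$ from (\ref{even}), (\ref{odd}), (\ref{sign}) and $\mu(S)$, and all indices below are understood to be different from $d$.

We first treat the even indices. Subtracting (\ref{sign}) from (\ref{even}) and using narrowness we get
\begin{equation}\label{difference}
4\,[M_2^Z(-1)]=\sum_{k\ge1}\bigl(2k+1-(-1)^k\bigr)[N_{2k}^Z(-k)].
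\end{equation}
All the coefficients on the right are positive. If the left hand side is zero, then $N_{2k}^Z=0$ for all $k\ge1$. If it is not zero, narrowness gives $m(Z)\le5$ when $Z\ne S$, and $d\le4$ when $Z=S$. Then Remark \ref{bounds}(2) and (3), applied to $g$, show that $N_{2k}^Z=0$ for $k\ge2$. So (\ref{difference}) gives $M_2^Z\cong N_2^Z$. In both cases (\ref{even}) now yields $M_0^Z\cong N_0^Z$. Thus $M_j^Z\cong N_j^Z$ for all even $j$.

Only odd indices are left in $\mu(Z)$. By (\ref{odd}) we have $\sum_{j\ \mathrm{odd}}(j+1)(y_j^Z-x_j^Z)=0$. Subtracting this from $\mu(Z)$ removes the term $j=1$. Since $x_j^Z=0$ for $j\ge3$, we obtain
\[\mu(Z)=\sum_{j\ge3,\ j\ \mathrm{odd}}\frac{(j-1)(j+1)(j+3)}3\;y_j^Z\ \ge\ 0.\]
If equality holds then $N_j^Z=0$ for all odd $j\ge3$, and (\ref{odd}) gives $M_1^Z\cong N_1^Z$.\endproof

\noindent\textbf{Step 5.} \emph{Conclusion of the proof.}
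Only finitely many subsets $Z$ occur as strict supports for $f$ or $g$, and all the others are trivially matched. Suppose that some support is not matched, and let $e$ be the largest dimension of such a support. Put $m=n-e$.

Let $H$ be a very ample line bundle on $S$, and let $T$ be the intersection of $e$ general members of $|H|$ (so $T=S$ if $e=0$). By Bertini's theorem $X'=f^{-1}(T)$ and $Y'=g^{-1}(T)$ are smooth of pure dimension $m$. The scheme $T$ misses the supports of dimension less than $e$. It meets each support $Z$ of dimension $e$ in $\deg Z$ points, all lying in the open subset of $Z$ where the $M_j^Z$ and $N_j^Z$ are variations of Hodge structure.

Restrict the decomposition of Theorem \ref{saito}(a) to $T$ and take cohomology. By proper base change we get isomorphisms of Hodge structures
\begin{equation}\label{slice}
H^{m+i}(X',\QQ)\cong R^i\oplus\bigoplus_{\dim Z=e}\ \bigoplus_{z\in Z\cap T}(\H_X^i)^Z_z .
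\end{equation}
Here $(\H_X^i)^Z_z$ is the fibre at $z$ of the underlying variation, and $R^i$ is the contribution of the supports of dimension greater than $e$. These supports are matched. So the analogous formula holds for $Y'$ with the same $R^i$.

We check the hypotheses of Lemma \ref{moment} for $X'$ and $Y'$ over $T$. By adjunction and Lemma \ref{base}, (i) holds with $\theta=-\frac1rc_1(L)-e\,c_1(H)$. Step 2 gives (ii). Finally (iii) follows from (\ref{slice}) and (\ref{periodic}), because Tate twists do not change $p-q$. Therefore
\[\sum_i(-1)^i\,i^2\bigl(b_{m+i}(Y')-b_{m+i}(X')\bigr)=0.\]
A primitive part of index $j$ occurs once in each of the degrees $i=-j,-j+2,\dots,j$. The sum of the squares of these integers is $j(j+1)(j+2)/3$. So by (\ref{slice}) the last equality reads
\[\sum_{\dim Z=e}\deg Z\cdot\mu(Z)=0.\]
Each $Z$ is narrow or matched, so by Step 4 every term is non-negative. Hence every term vanishes, and by Step 4 again all the supports of dimension $e$ are matched. This contradicts the choice of $e$. Thus $M_j\cong N_j$ for all $j$, and $C_X\cong C_Y$ by Theorem \ref{saito}(a).\qed

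\noindent\textbf{Proof of Theorem \ref{main}. }
Since $d\le3$, the base $S$ is narrow. Let $Z\ne S$ and suppose that $M_j^Z\ne0$. Remark \ref{bounds} gives $j\le6-m(Z)$ and $j\le m(Z)-2$. Hence $j\le2$, and $j=2$ forces $m(Z)=4$. So $Z$ is narrow. Theorem \ref{criterion} gives $C_X\cong C_Y$, and we conclude by taking the direct image to a point.\qed

\noindent\textbf{Proof of Corollary \ref{cor}. }
Let $a:X\to A$ and $b:Y\to A$ be as in the proof of Lemma \ref{base}. Pushing the isomorphism $C_X\cong C_Y$ forward to $A$, we get $a_*\QQ_X^H[n]\cong b_*\QQ_Y^H[n]$. The functor $\mathrm{gr}^F_{-p}\mathrm{DR}$ commutes with proper direct images (\cite{s1} \S2.3.7) and takes $\QQ_X^H[n]$ to $\Omega_X^p[n-p]$. Hence
\[\mathbf Ra_*\Omega_X^p\cong\mathbf Rb_*\Omega_Y^p.\]
We tensor with $P_\alpha$ and take cohomology. Since $b^*P_\alpha=P_{\overline\varphi(\alpha)}$, the projection formula gives the result.\qed

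\section{Application to fibres of higher dimension: Theorem \ref{higher}}

We keep the notation of \S3. The conclusions of Theorem \ref{main} and Corollary \ref{cor} were deduced from the isomorphism $C_X\cong C_Y$ alone. So it is enough to verify the hypothesis of Theorem \ref{criterion}.

\noindent\textbf{Preliminaries: fibrations with small critical loci. }
For these fibrations the singular fibres are no obstacle, whatever the general fibre is.

\begin{proposition}\label{reduction}
Assume that $S$ is smooth and that the critical locus of $f$ meets every fibre in dimension at most one. Then every $Z\ne S$ is narrow. Consequently $C_X\cong C_Y$ if and only if the variations of Hodge structure $R^kf_*\QQ$ and $R^kg_*\QQ$ are isomorphic on a dense Zariski open subset of $S$ for all $k$.
\end{proposition}
\proof Near a general point of $Z$ choose a regular function $h$ on $S$ which vanishes on $Z$ and has nowhere zero differential. The perverse vanishing cycle functor $\phi_h$ is t-exact, commutes with proper direct images, and is the identity on perverse sheaves supported on $h^{-1}(0)$. Hence, on the chosen neighbourhood, $(\H_X^i)^Z$ is a summand of the $i$-th perverse cohomology sheaf of
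\[\phi_h\,\mathbf Rf_*\QQ_X[n]\cong\mathbf Rf_*\,\phi_{h\circ f}\,\QQ_X[n].\]
The perverse sheaf $\phi_{h\circ f}\,\QQ_X[n]$ is supported on the critical locus of $h\circ f$, which lies in the critical locus of $f$. On this locus $f$ has fibres of dimension at most one. So the direct image has perverse cohomology only in degrees $-1,0,1$ (\cite{bbd} 4.2.4). It follows that $M_j^Z=0$ for $j\ge2$, and $Z$ is narrow.

If the variations in the statement are isomorphic, then so are their primitive parts, by hard Lefschetz and semisimplicity. So $S$ is matched, and Theorem \ref{criterion} applies. The converse is clear.\endproof

\noindent\textbf{Proof of Theorem \ref{higher}. }
(a) Here $d=4$, and $M_3^S=0$ because $b_1(F)=0$. So $S$ is narrow. Let $Z\ne S$, so that $m(Z)\ge5$, and let $z\in Z$ be general. The space $H^8(X_z,\QQ)$ is one-dimensional, since $X_z$ is irreducible. The summand $\mathrm{IC}_S(-4)$ of $\H^4_X$ already contributes to it, because $\mathrm{IC}_S$ has a non-zero stalk in degree $-\dim S$ at every point. Therefore the summands with strict support $Z$ contribute only to degrees at most $7$. As in Remark \ref{bounds}(1), $M_j^Z\ne0$ then implies $j\le7-m(Z)$. Hence $j\le2$, and $j=2$ forces $m(Z)=5$. So $Z$ is narrow.

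\noindent(b) Every $Z\ne S$ is narrow by Proposition \ref{reduction}. The hypothesis on Betti numbers means that $F$ has no primitive cohomology in degrees $1,\dots,d-2$. By Remark \ref{bounds}(3) we have $M_j^S=0$ for $2\le j<d$. So $S$ is narrow as well.\qed

\begin{remark}\label{limits}
The identities used above do not suffice to remove the narrowness hypothesis, for two reasons.

First, even and odd indices can cancel in $\mu(Z)$. For instance the values $(-2,-4,-1,2,1)$ of $y_j^Z-x_j^Z$, for $j=0,\dots,4$, satisfy the rank equalities given by (\ref{even}), (\ref{odd}) and (\ref{sign}), and they give $\mu(Z)=0$. Remark \ref{bounds}(2) allows them as soon as $m(Z)=6$. This is why we cannot treat every sixfold whose canonical fibration contracts a divisor to a point.

Second, Lemma \ref{moment} controls only ranks. If a fibration in fourfolds has reducible fibres along a divisor $Z$, then $M_3^Z$ records the monodromy of their components, and the argument does not determine this local system.

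We know of no derived equivalence which realizes either discrepancy.
\end{remark}

\end{document}
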